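\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

\title{The lifting problem for cyclic actions on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We work over an algebraically closed field $k$ of characteristic $p>0$ and prove the analogue of the Oort conjecture for the plane Cremona group: a birational transformation of $\PP^2_k$ of finite order $n$ is conjugate to an automorphism of a smooth projective surface which lifts, together with the surface, to characteristic zero. We also decide when the surface can be prescribed. The answer depends only on the order: all models of the transformation lift exactly when $n$ is prime to $p$ or equal to $p$.
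\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. The letter $R$ stands for a discrete valuation ring finite over $W(k)$, which we enlarge whenever necessary. We write $\pi$ for a uniformizer, $K$ for the fraction field and $\zeta\in R$ for a primitive $p$-th root of unity.

By a \emph{pair} $(S,g)$ we mean a smooth projective rational surface $S$ over $k$ with an automorphism $g$ of finite order $n$. We put $G=\langle g\rangle$. A \emph{lifting} of the pair is a smooth projective $R$-scheme $\cS$ with an $R$-automorphism of order $n$, whose special fiber is $(S,g)$. A \emph{model} of $(S,g)$ is a pair $(S',g')$ such that some birational map $S\dashrightarrow S'$ conjugates $g$ into $g'$. Every element of finite order of the Cremona group $\mathrm{Aut}_k\,k(x,y)$ comes from a pair, and its conjugacy class corresponds to the collection of models of this pair.

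For curves, every action of a cyclic group lifts: this is the Oort conjecture, now a theorem of Obus, Wewers and Pop. We ask what remains true for rational surfaces. Since a surface has many smooth models, there are two questions: whether some model lifts, and whether all of them do. When $p\nmid n$, both have a positive answer by deformation theory. When $p\mid n$, the only systematic lifting results we know of concern particular del Pezzo surfaces (see Section 2). We answer both questions for all $p$ and $n$.

\begin{theorem}
Let $S$ be a smooth projective rational surface over an algebraically closed field $k$ of characteristic $p>0$, and let $g$ be an automorphism of $S$ of finite order $n$.
\begin{enumerate}[a.]
\item Some model of $(S,g)$ lifts over a finite extension of $W(k)$.
\item All models of $(S,g)$ lift if and only if $p\nmid n$ or $n=p$.
\end{enumerate}
\end{theorem}

Thus an automorphism of prime order of a rational surface always lifts. If instead $n$ is a proper multiple of $p$, every conjugacy class of order $n$ has both liftable and non-liftable models. In terms of function fields, part a gives the following statement.

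\begin{Cor}
Every $k$-automorphism of finite order of $k(x,y)$ is, for some $R$, the reduction of an $R$-automorphism of the same order of the Gauss valuation ring $R[x,y]_{(\pi)}$.
\end{Cor}

Part a is proved in Sections 4 and 5, and part b in Section 6. We use neither the general Oort conjecture nor the classification of the automorphism groups of del Pezzo surfaces.

\section{The lifting problem for curves and for surfaces}

One can ask for a lifting of any smooth projective variety with an action of a group. The following results are the closest to ours.

\begin{enumerate}[$\bullet$]
\item An automorphism of a smooth projective curve, of finite order not divisible by $p^2$, lifts with the curve. This is due to Sekiguchi, Oort and Suwa \cite{SOS}, from whom we also borrow the deformation of $x\mapsto x+1$ into $x\mapsto\zeta x+1$. Green and Matignon \cite{GM} treated orders not divisible by $p^3$, and the general cyclic case is proved in \cite{OW} and \cite{Pop}. See \cite{Ob} for a survey.
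\item An action of a finite group of order prime to $p$ on a rational surface lifts over $W(k)$ (Serre, \cite[\S5]{Ser}).
\item Dolgachev and Duncan \cite{DD} determined which group actions on smooth cubic surfaces lift. For completeness we include a short treatment of the cubic surfaces that we need.
\item Without the assumptions of rationality and finite order, a single automorphism can fail to lift. Esnault and Oguiso \cite{EO} gave examples on K3 surfaces.
\end{enumerate}

Over the complex numbers, the elements of finite order of the plane Cremona group are classified (\cite{DI}, \cite{Bl}). In characteristic $p$, Dolgachev \cite{Do} studied the elements of $p$-power order, and Dolgachev and Martin (\cite{DM1}, \cite{DM2}) completed the list of automorphism groups of del Pezzo surfaces. Like \cite{DI}, \cite{Bl} and \cite{Do}, we start from the alternative between conic bundles and del Pezzo surfaces.

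\section{Tools for the proof}

We use three standard facts on an automorphism $\theta$ of a rational surface. Put $L(\theta)=2+\mathrm{tr}(\theta^*\mid\Pic S)$.
\begin{enumerate}[(F1)]
\item $\theta$ has a fixed point. Indeed the alternating trace of $\theta$ on $H^*(S,\OO_S)$ is $1$, and it would vanish if there were no fixed point \cite[III, 6.12]{SGA5}.
\item If the fixed scheme of $\theta$ is finite, its length is $L(\theta)$.
\item If $\theta$ has finite order prime to the characteristic, its fixed scheme is smooth, and $\langle\theta\rangle$ acts faithfully on the tangent space at a fixed point. In characteristic zero, the Euler characteristic of the fixed scheme is then $L(\theta)$.
\end{enumerate}
A lifting $\cS$ and its geometric fibers have the same Picard group, so $L(\theta)$ is unchanged by lifting.

Two models of a pair are dominated by a third one, obtained from each of them by successively blowing up orbits of $G$. The next lemma is the usual stability of exceptional curves.

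\begin{lemma}\label{down}
Let $f:S'\to S$ be an equivariant birational morphism of pairs. A lifting $\cS'$ of $S'$ canonically induces a lifting $\cS$ of $S$, compatibly with composition of morphisms. If $f$ is the blow-up of an orbit, then $\cS'$ is the blow-up of $\cS$ along disjoint sections permuted by $G$.
\end{lemma}

\begin{proof}
We have $f_*\OO_{S'}=\OO_S$ and $R^1f_*\OO_{S'}=0$, so the sheaves $f_*(\OO_{\cS'}/\pi^j)$ define a flat formal lifting of $S$ with an action of $G$. It is algebraizable because $H^2(S,\OO_S)=0$. An exceptional curve has normal bundle $\OO(-1)$, so it lifts uniquely to $\cS'$. The lifted curve is contracted to a section of $\cS$, of which it is the exceptional divisor.
\end{proof}

The choice of a model rests on the following theorem, valid in every characteristic (\cite{Man}, \cite{Isk}).

\begin{theorem}[Manin, Iskovskikh]
A rational surface with an action of a finite group $G$ has an equivariant birational morphism onto either a surface with a $G$-invariant conic bundle structure, or a del Pezzo surface whose $G$-invariant Picard group has rank one.
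\end{theorem}

For a cyclic group, only the degrees at most $3$ matter.

\begin{lemma}\label{alt}
Every pair has a model $(S,g)$ of one of the following two kinds.
\begin{enumerate}[i.]
\item The function field of $S$ is $k(t,x)$, and $g$ preserves the subfield $k(t)$.
\item $S$ is a del Pezzo surface with $K_S^2\leq3$, and $(\Pic S)^G$ has rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
A conic bundle is of the first kind by Tsen's theorem. So let $S$ be a del Pezzo surface with $K_S^2\geq4$, and let $z$ be a fixed point. The sections of $-K_S$ vanishing to order two at $z$ form a $G$-stable space of dimension at least $K_S^2-2\geq2$. As $G$ is cyclic, it contains a stable pencil. Blow up $z$, resolve the pencil equivariantly and take the Stein factorization. We obtain an invariant fibration over $\PP^1$, whose general fiber $\Gamma$ is integral \cite[\S7]{Bad}.

The image $\Gamma_0$ of $\Gamma$ in $S$ is a component of an anticanonical divisor $C$ which is singular at $z$. If $\Gamma_0\neq C$, then $p_a(\Gamma_0)=h^0(K_S+\Gamma_0)=0$. If $\Gamma_0=C$, the blow-up of $z$ lowers its arithmetic genus from $1$ to $0$. In both cases $\Gamma\simeq\PP^1$, and Tsen's theorem applies again.
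\end{proof}

In view of Serre's result, \emph{we assume until the end of Section 6 that $p$ divides $n$}. The action of $g$ on functions is also denoted by $g$.

\section{The case of a conic bundle}

\subsection{Geometry of the degenerate fibers}

We shall first lift $g$ as a birational map. The lemma below then provides a smooth model. Its point is that only the singular fibers of this model have to stay apart modulo $\pi$; the fixed points on the base and the other zeros and poles of our formulas may collide. (For regularization by fixed points in trees and cube complexes, compare \cite{LU}.)

Let $T=\PP^1_R$, with coordinate $t$, and let $\OO=R[t]_{(\pi)}$.

\begin{lemma}\label{tree}
Let a finite group $G$ act on $K(t,x)$, in such a way that each $\gamma\in G$ acts on $K(t)$ by an $R$-automorphism of $T$, and $\gamma x=\phi_\gamma(x)$ with $\phi_\gamma\in\PGL_2(\OO)$. Let $\Sigma$ be a finite $G$-stable set of pairwise disjoint sections of $T$. Assume that $\det\phi_\gamma$ has even order at $a$ whenever $a\in T(\overline K)\setminus\Sigma$ is fixed by $\gamma$. Then, after enlarging $R$, the action is regular on a smooth projective $R$-scheme which is isomorphic to $T\times\PP^1$ near the generic point of the special fiber.
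\end{lemma}

\begin{proof}
Choose a finite $G$-stable set $\Omega\supset\Sigma$ of points of $T_K$ outside which all the $\phi_\gamma$ are regular and invertible. We may assume that these points are rational. For $a\in\Omega$, consider the Bruhat--Tits tree of $\PGL_2$ for the valuation of $K(t)$ at $a$. Its vertices are the smooth models of $\PP^1_{K(t)}$ over the local ring at $a$. An edge corresponds to the blow-up of such a model at a rational point of the closed fiber.

The group $G$ permutes these trees. The stabilizer of $a$ is finite, so it preserves a vertex or an edge. If $a\notin\Sigma$, the parity assumption says that it preserves the two-coloring of the tree, so it fixes a vertex. We can therefore choose, equivariantly, an edge at the points of a subset $\Sigma'\subset\Sigma$ and a vertex at the other points of $\Omega$. At every other point of codimension one of $T$, including $(\pi)$, we choose the standard vertex.

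Represent these choices by lattices. They define reflexive sheaves $\cV'\subset\cV$ of rank two on $T$, which are locally free since $T$ is regular of dimension two. The determinant of the inclusion has divisor $\Sigma'$. This divisor is regular, so the inclusion has rank exactly one at each of its points. It thus defines a section of $\PP(\cV)$ over $\Sigma'$. Let $f:\cS\to T$ be the blow-up of this section. It is a conic bundle, smooth and projective over $R$.

By construction $G$ acts regularly on $\cS$ over the complement of finitely many closed points of $T$. Now $\cS=\mathrm{Proj}\bigoplus_{j\geq0}f_*\omega_{\cS/T}^{-j}$, and these direct images are locally free. The action on them extends across the missing points, so $G$ acts on $\cS$.
\end{proof}

\subsection{Construction of the lifting}

We recall the normal forms of an element $\iota$ of finite order of $\PGL_2(k(t))$. If its trace is nonzero, it is represented by a matrix with eigenvalues in $k$. If its trace is zero and $\iota\neq1$, it is conjugate to a companion matrix. So $\iota$ is conjugate to one of
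$$x\mapsto\eta x\quad(\eta\in k^*),\qquad x\mapsto x+1,\qquad x\mapsto F(t)/x,$$
where $F$ is a monic squarefree polynomial of positive degree. In particular the order of $\iota$ is $p$ or prime to $p$. The first two forms lift, with the same order, to $x\mapsto[\eta]x$ and $x\mapsto\zeta x+1$, where $[\eta]$ is the Teichm\"uller representative.

\begin{Prop}\label{conic}
If $g$ acts on $k(t,x)$ and preserves $k(t)$, then some model of $g$ lifts.
\end{Prop}

\begin{proof}
Let $m$ be the order of $g$ on $k(t)$, and let $d$ be the order of $\iota=g^m$. Each of $m,d$ is $p$ or prime to $p$, and $p\mid md$. So either $\gcd(m,d)=1$ or $m=d=p$. There are three cases.

\medskip
i. \emph{The integers $m$ and $d$ are coprime.} Then $G=\langle\tau\rangle\times\langle\iota\rangle$, where $\tau$ has order $m$ and acts faithfully on $k(t)$. We may assume that $\tau t$ is a multiple of $t$, or is $t+1$. The fixed field is $k(s)$, with $s=t^m$ or $s=t^p-t$ respectively. By Galois descent and Tsen's theorem we can take $\tau x=x$. Then $\iota\in\PGL_2(k(s))$, and we put it in normal form over $k(s)$.

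For the first two forms, $G$ acts factor by factor on $\PP^1\times\PP^1$, and we lift each factor. Suppose that $\iota x=F(s)/x$. Lift $\tau$ to an affine substitution in $t$ of order $m$, fixing $x$. Lift $s$ to the invariant polynomial $\tilde s=t^m$ or $\tilde s=\prod_i\tau^it$ respectively. Lift $F$ to a monic polynomial $\tilde F$, with $\tilde F(0)=0$ if $F(0)=0$, and put $\iota x=\tilde F(\tilde s)/x$. Distinct zeros of $\tilde F(\tilde s)$ have distinct reductions. Lemma \ref{tree} applies, with $\Sigma$ made of these zeros and $\infty$.

\medskip
ii. \emph{We have $m=d=p$ and $\iota x=x+1$.} We may assume $gt=t+1$. Since $g$ commutes with $\iota$, we have $gx=x+b$ with $b\in k(t)$. Choose a lift $\tilde b\in\OO$ and a primitive $p^2$-th root of unity $\xi$, and set
$$gt=\zeta t+1,\qquad gx=\xi x+\tilde b.$$
The $p$-th power of this substitution fixes $t$ and is affine in $x$ with multiplier $\xi^p\neq1$, so it has order $p$. Lemma \ref{tree} applies with $\Sigma=\emptyset$.

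\medskip
iii. \emph{We have $m=d=p=2$ and $\iota x=F(t)/x$.} Again $gt=t+1$, and we denote this conjugation of $k(t)$ by a bar. Write $gx=\phi(x)$. As $g$ commutes with $\iota$, the elements $\iota$ and $\bar\iota$ are conjugate in $\PGL_2(k(t))$. Comparing determinants modulo squares gives $\bar F=F$. The roots of $F$ therefore come in pairs $\{a,a+1\}$, and $F=c\bar c$ for a monic polynomial $c\neq\bar c$.

Put $J=\left(\begin{smallmatrix}0&F\\1&0\end{smallmatrix}\right)$ and $E=k(t)[J]$. This is a field, on which the bar acts with $\bar J=J$. In characteristic $2$, two invertible $2\times2$ matrices which commute up to a scalar commute, as one sees by taking determinants. Hence $\phi\in E^*/k(t)^*$, and the relation $g^2=\iota$ reads $\phi\bar\phi=J$ in this group. The element $\phi_0=c+J$ satisfies the same relation, because
$$(c+J)(\bar c+J)=(c\bar c+F)+(c+\bar c)J.\eqno(1)$$
So a representative $\psi\in E^*$ of $\phi/\phi_0$ has its norm $\psi\bar\psi$ in $k(t^2+t)^*$. Every element of this group is a norm from $k(t)$, so we may assume $\psi\bar\psi=1$. By Hilbert's Theorem 90, $\psi=\beta/\bar\beta$ with $\beta\in E^*$. Replacing $x$ by $\beta(x)$, we obtain $\phi=\phi_0$.

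Now lift $c$ to a monic polynomial of $R[t]$, let the bar denote $t\mapsto1-t$, and define $F=-c\bar c$. By (1), the substitution
$$gt=1-t,\qquad gx=\frac{cx+F}{x+c}$$
has square $x\mapsto F/x$, so it has order $4$. Its determinant $c(c+\bar c)$ is a unit of $\OO$. Let $\Sigma$ consist of $\infty$ and the zeros of $F$. A point outside $\Sigma$ and different from $1/2$ has stabilizer $\langle g^2\rangle$, and $F$ does not vanish there. At $t=1/2$, the determinant of $g$ is $2c(1/2)^2$, which is nonzero since the roots of $c$ are integral. Lemma \ref{tree} applies once more.
\end{proof}

\section{The case of a del Pezzo surface}

\subsection{Geometry of the anticanonical model}

In this section $S$ is a del Pezzo surface of degree $3$, $2$ or $1$. Its anticanonical ring is $A/(F)$, where $A$ is a polynomial ring in four variables of weights $(1,1,1,1)$, $(1,1,1,2)$ or $(1,1,2,3)$, and $F$ has degree $3$, $4$ or $6$ respectively \cite[III.3]{Kol}. The degree of $F$ exceeds the weights, so the natural action of $G$ on $A/(F)$ comes from a unique graded action on $A$.

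Write $G=P\times H$, where $P$ is the Sylow $p$-subgroup. Then $F$ is fixed by $P$ and is an eigenvector of $H$. Let $\Lambda=K_S^\perp\subset\Pic S$. It is a root lattice of type $E_6$, $E_7$ or $E_8$, and $L(\theta)=3+\mathrm{tr}(\theta^*\mid\Lambda)$.

An automorphism acting trivially on $\Pic S$ comes from a projective transformation fixing four points in general position, so it is the identity. Consequently, any automorphism of a smooth projective lift of $S$ which reduces to $g$ has order $n$.

We give two constructions of liftings. Neither assumes that $(\Pic S)^G$ has rank one.

\subsection{Construction from the equation}

\begin{definition}
An automorphism $\sigma$ of $S$ of order $p$ is a \emph{transvection} if $A$ has a system of four homogeneous generators of which three are fixed by $\sigma$.
\end{definition}

\begin{lemma}\label{trans}
If $P$ is generated by a transvection $\sigma$, then $(S,g)$ lifts.
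\end{lemma}

\begin{proof}
The group $H$ is diagonalizable and preserves the image of $A_+^\sigma$ in $A_+/A_+^2$. So we can choose generators $x_0,\dots,x_3$ which are eigenvectors of $H$, with $x_1,x_2,x_3$ fixed by $\sigma$. By homogeneity and unipotence,
$$\sigma x_0=x_0+r,\qquad 0\neq r\in k[x_1,x_2,x_3],$$
and $r$ has the same weight and the same character as $x_0$. Division by a monic polynomial in $x_0$ shows that $A^\sigma=k[x_1,x_2,x_3,\,x_0^p-r^{p-1}x_0]$.

Let $H$ act on $R[x_0,\dots,x_3]$ through Teichm\"uller representatives. Lift the nonzero coefficients of $r$ to get $\tilde r$, and put $\sigma x_0=\zeta x_0+\tilde r$ and $\sigma x_i=x_i$ for $i>0$. This defines an action of $G$. The product $N=\prod_{i=0}^{p-1}\sigma^ix_0$ is fixed by $\sigma$, is an eigenvector of $H$, and reduces to $x_0^p-r^{p-1}x_0$. Write $F$ as a polynomial in the four generators of $A^\sigma$, lift its nonzero coefficients, and substitute $x_1,x_2,x_3,N$. The resulting form defines a $G$-stable hypersurface. It is flat over $R$ with special fiber $S$, hence smooth.
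\end{proof}

\subsection{Construction from an anticanonical curve}

Here we use the description of a rational surface by the restriction of its line bundles to an anticanonical curve (see \cite{Loo}, \cite{Har}, and \cite{McM} for its use in constructing automorphisms).

Let $C\subset S$ be an integral $G$-stable anticanonical curve. Then $g^*$ induces an automorphism $\alpha$ of $\Pic^0C$. Restriction gives a homomorphism $\varphi:\Lambda\to\Pic^0C$ with $\varphi g^*=\alpha\varphi$.

\begin{lemma}\label{period}
Let $\cC$ be a Weierstrass cubic over $R$ lifting $C$, and let $\cJ=\Pic^0_{\cC/R}$. Let $\tilde\alpha$ be an automorphism of $\cJ$ induced by an automorphism of $\cC$. If $\varphi$ lifts to a homomorphism $\tilde\varphi:\Lambda\to\cJ(R)$ with $\tilde\varphi g^*=\tilde\alpha\tilde\varphi$, then $(S,g)$ lifts.
\end{lemma}

\begin{proof}
Present $S$ as a blow-up of $\PP^2$, with the usual basis $\ell,e_1,e_2,\dots$ of $\Pic S$. Since $\Pic S=\Lambda\oplus\Z e_1$, we can extend $\tilde\varphi$ to a lift $\rho:\Pic S\to\Pic\cC$ of the restriction map. Translations act trivially on $\cJ$ and transitively on line bundles of degree one. So there is an automorphism $\gamma$ of $\cC$ which induces $\tilde\alpha$ and satisfies $\gamma^*\rho(e_1)=\rho(g^*e_1)$. Then $\gamma^*\rho=\rho g^*$ on all of $\Pic S$.

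Embed $\cC$ in $\PP^2_R$ by $\rho(\ell)$, and blow up the sections of $\cC$ defined by the $\rho(e_i)$. We obtain a lift $\cS$ of $S$ containing $\cC$, whose restriction map is $\rho$. By Lemma \ref{down}, applied to the trivial group, the curves of classes $g^*e_i$ can also be contracted over $R$. This presents $\cS$ as the surface built in the same way from $(\cC,\rho g^*)$. As $\rho g^*=\gamma^*\rho$, the map $\gamma$ extends to an automorphism of $\cS$ acting as $g^*$ on the Picard group. Its reduction is therefore $g$.
\end{proof}

\begin{Prop}\label{anti}
Assume that $S$ has an integral $G$-stable anticanonical curve $C$. If $C$ is cuspidal, assume also that the subgroup of order $p$ of $G$ fixes no nonzero vector of $\Lambda$. Then $(S,g)$ lifts.
\end{Prop}

\begin{proof}
Suppose that $C$ is smooth or nodal. Then $\Z[\alpha]$ is $\Z$, the ring of Gaussian integers or the ring of Eisenstein integers, so it is principal. If $C$ is smooth, we lift $(\Pic^0C,\alpha)$ by Deuring's theorem: an elliptic curve lifts together with any one endomorphism \cite{Deu}. If $C$ is nodal, then $\alpha=\pm1$ and we take $\cC$ nodal, so that $\cJ=\mathbb{G}_m$. The equivariant homomorphisms from $\Lambda$ to $\cJ$ form the $R$-scheme
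$$\Hom_{\Z[\alpha]}\big(\Lambda\otimes_{\Z[G]}\Z[\alpha],\ \cJ\big).$$
It is a product of copies of $\cJ$ and of kernels of isogenies of $\cJ$, hence flat over $R$. Its point $\varphi$ therefore lifts after enlarging $R$.

Suppose that $C$ is cuspidal. Take for $\cC$ the curve $y^2=x^3$. Then $\cJ=\mathbb{G}_a$, and any unit of $R$ can serve as $\tilde\alpha$. We must lift $\varphi\in\Hom(\Lambda,k)$ to an eigenvector of $G$. Let $\sigma$ generate $P$, and put $q=|P|$. The vector $\varphi$ is fixed by $\sigma$, and $H$ acts on it by a character. Let $M$ be the summand of $\Hom(\Lambda,W(k))$ on which $H$ acts by the Teichm\"uller lift of this character.

By assumption, the cyclotomic polynomial $\Phi_q$ annihilates $\sigma$ on $\Lambda$. So $M$ is torsion-free, hence free, over the discrete valuation ring $W(k)[X]/(\Phi_q)$, where $X$ acts as $\sigma$. Let $\xi\in R$ be a primitive $q$-th root of unity. The element $\Phi_q(X)/(X-\xi)$ of $R[X]/(\Phi_q)$ is an eigenvector of $X$ with eigenvalue $\xi$. Its reduction spans the kernel of $X-1$ on $k[X]/(\Phi_q)$. Every $\sigma$-fixed vector of $M/pM$ thus lifts to a $\xi$-eigenvector in $M\otimes R$.

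In both cases Lemma \ref{period} concludes.
\end{proof}

\subsection{End of the proof of Theorem 1.a}

By Lemma \ref{alt} and Proposition \ref{conic}, we may assume that $S$ is as above and that $\Lambda^G=0$. We show that $(S,g)$ itself lifts. Note that $G$ always preserves some anticanonical divisor.

\subsubsection{Degree 3}

The elements of the Weyl group of $E_6$ without eigenvalue $1$ have characteristic polynomial
$$\Phi_3^3,\qquad\Phi_3\Phi_6^2,\qquad\Phi_3\Phi_{12},\qquad\Phi_9\qquad\text{or}\qquad\Phi_2^2\Phi_3\Phi_6$$
(see \cite{Car}). In the first four cases, let $\theta\in G$ have order $3$; then $\Lambda^\theta=0$ and $L(\theta)=0$. In the last case, let $\theta=g^3$; this is an involution with $L(\theta)=1$.

We claim that $\theta$ fixes a plane of $\PP^3$ pointwise. Otherwise its eigenspaces are points and lines. They are $G$-stable, and $S$ contains no $G$-stable line because $\Lambda^G=0$. So the fixed scheme of $\theta$ on $S$ is finite. In the first four cases this contradicts (F1) and (F2). In the last case the involution $\theta$ fixes a line pointwise, and this line meets $S$ in a scheme of length $3>L(\theta)$. The claim follows.

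If $\theta$ has order prime to $p$, the plane cuts out a smooth $G$-stable curve by (F3), and Proposition \ref{anti} applies. If $\theta$ has order $p$, it is a transvection. Lemma \ref{trans} then applies, unless $p=3$ and the polynomial is $\Phi_9$. In that case, take a $G$-stable plane section. If it contained a line, the orbit of this line would have one or three elements, so the line would be $\theta$-stable. This is impossible since $\Lambda^\theta=0$. The section is therefore integral, and Proposition \ref{anti} applies.

\subsubsection{Degree 2}

Suppose that $p$ is odd. Then $S$ is the double plane $w^2=b(x,y,z)$, branched along a smooth quartic. The order of the image of $g$ in $\PGL_3(k)$ is not divisible by $p^2$. By the theorem of \cite{SOS} recalled in Section 2, the quartic lifts with its automorphism. The canonical embedding gives a lift $\tilde b$ of $b$ and a linear substitution preserving $\tilde b$ up to a unit. This substitution extends in two ways to the surface $w^2=\tilde b$, and one of the two extensions reduces to $g$.

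Suppose that $p=2$, and write $F=w^2+aw+b$. We have $a\neq0$, since otherwise $S\to\PP^2$ would be a universal homeomorphism and $b_2(S)$ would be $1$. The Geiser involution $\gamma:w\mapsto w+a$ generates the kernel of $\mathrm{Aut}(S)\to\PGL_3(k)$ and acts as $-1$ on $\Lambda$. It is not a square, because $\Lambda$ has odd rank. So if $\gamma\in P$, then $P=\langle\gamma\rangle$ and Lemma \ref{trans} applies. Otherwise $P$ embeds in $\PGL_3(k)$, and has order $2$ or $4$.

\begin{enumerate}[$\bullet$]
\item Let $P=\langle\sigma\rangle$ have order $2$. We may assume that $\sigma$ fixes $y$ and $z$, with $\sigma x=x+z$ and $\sigma w=w+c$. The relations $\sigma^2=1$ and $\sigma F=F$ give $\sigma c=c$, $\sigma a=a$ and
$$c(c+a)=b+\sigma b\equiv0\pmod z.$$
So $z$ divides $c$ or $c+a$. A lifted double plane has its own Geiser involution, so we are free to replace $\sigma$ by $\sigma\gamma$. We may thus assume $c=zl$, with $l$ an invariant linear form. Then $w+xl$ is invariant, $\sigma$ is a transvection, and Lemma \ref{trans} applies. This argument did not use the condition $\Lambda^G=0$.

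\item The case $|P|=4$ does not occur. A generator would act on $\PP^2$ by a single Jordan block. Its centralizer in $\PGL_3(k)$ is unipotent, so $G=P$, and it has a single fixed point in $\PP^2$, so $L(g)>0$. The eigenvalues of $g$ on $\Lambda$ are among $-1$ and $\pm i$. If $-1$ has multiplicity $e$, then $e$ is odd and $L(g)=3-e$. Hence $e=1$ and $L(g^2)=3+1-6=-2$. But $g^2$ lifts by the previous point. In characteristic zero its fixed locus lies over a line and a point of the plane, so it consists of points and curves of genus at most one. This contradicts (F3).
\end{enumerate}

\subsubsection{Degree 1}

Call the variables $t_0,t_1,x,y$, and write
$$F=y^2+a_1xy+a_3y-(x^3+a_2x^2+a_4x+a_6),$$
where $a_i$ is a form of degree $i$ in $t_0,t_1$. Let $\sigma$ generate $P$. We may assume that it fixes $t_0$ and sends $t_1$ to $t_1$ or $t_1+t_0$. Moreover $\sigma x=x+r$ and $\sigma y=y+sx+u$, for binary forms $r,s,u$ of degrees $2,1,3$.

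\begin{enumerate}[$\bullet$]
\item Let $p\geq5$. We can take $a_1=a_2=a_3=0$, which forces $r=s=u=0$. So $\sigma$ is a transvection.

\item Let $p=3$. We can take $a_1=a_3=0$, which forces $s=u=0$. If $\sigma t_1=t_1$, then $\sigma$ is a transvection. Otherwise, let $c$ be the coefficient of $t_1^2$ in $r$, so that $\sigma^3x=x-ct_0^2$. If $c\neq0$, the invariance of $F$ under $\sigma^3$ gives $a_2=0$ and $a_4=-c^2t_0^4$. Modulo $t_0$, the form $y^2-x^3-a_6$ is then invariant under $x\mapsto x+ct_1^2$, which is absurd. So $t_0$ divides $r$, and $r=\sigma r'-r'$ for a binary quadratic form $r'$. The generators $t_0,\ x-r',\ y$ are fixed, and $\sigma$ is a transvection.

\item Let $p=2$. All anticanonical curves are integral. The generic one is smooth: otherwise they would all be cuspidal, and the blow-up of their base point would have Euler characteristic $4$ instead of $12$. So the only involution acting trivially on the pencil is the Bertini involution, which acts as $-1$ on $\Lambda$. If it belongs to $P$, Proposition \ref{anti} applies.

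Otherwise $\sigma^2=1$ and $\sigma t_1=t_1+t_0$. An invariant binary form of odd degree is $t_0f$ with $f$ invariant, so it equals $(\sigma-1)(t_1f)$. The relation $\sigma^2y=y$ shows that $s$ is invariant, so a change of $y$ makes $s=0$. Then $u$ is invariant, and a second change makes $u=0$. The coefficient of $x^2$ in $\sigma F=F$ now gives $r=\sigma a_2+a_2$. Thus $t_0,\ x+a_2,\ y$ are fixed, and $\sigma$ is a transvection.
\end{enumerate}

Together with Lemma \ref{trans}, this proves Theorem 1.a. \qed

\begin{proof}[Proof of the Corollary]
Take a lifting $\cS$ of a model $S$, and factor the given birational map $S\dashrightarrow\PP^2$ into blow-ups and blow-downs, without regard to $G$. The blow-ups lift along arbitrary sections through their centers, and the blow-downs lift by Lemma \ref{down}. We end with a lift of $\PP^2_k$, which is $\PP^2_R$. This identifies the local ring of $\cS$ at the generic point of $S$ with $R[x,y]_{(\pi)}$, compatibly with the given identification of residue fields.
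\end{proof}

\section{The case of an arbitrary model}

\subsection{Geometry of the fixed locus}

The ideal of the fixed scheme of $g$ on $S$ factors as $\OO(-D)\cdot I_Z$, where $D$ is an effective divisor and $Z$ is a finite scheme. (This is the decomposition used by S.~Saito in \cite{Sai}.) On a lifting $\cS$ it factors in the same way as $\OO(-\cD)\cdot I_{\cZ}$, with $\cZ$ of codimension at least two. The divisor $\cD$ is flat over $R$, because $g$ is not the identity on $S$, and
$$\cD_k\leq D.$$
By (F3), the curve $\cD_K$ is smooth and $\cZ_K$ is the set of isolated fixed points of $\cS_K$.

Let $u,v$ be coordinates centered at a fixed point of $S$, or along a fixed section of $\cS$. Let $h$ be a local equation of $D$, or of $\cD$, and write
$$gu=u+hA,\qquad gv=v+hB.$$
After blowing up the center, the fixed ideal in the chart $v=uw$ is
$$\Big(hA,\ \frac hu(B-wA)\Big).\eqno(*)$$
Indeed $gw-w=h(B-wA)/gu$, which proves $(*)$ where $gu/u$ is a unit. A point where $gu/u$ vanishes is not fixed, and there the second generator, equal to $gv/u-w\,gu/u$, is a unit.

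\subsection{Automorphisms of order $p$}

\begin{definition}
A lifting is \emph{clean} if the scheme $\cZ$ is a disjoint union of sections, possibly empty.
\end{definition}

\begin{lemma}\label{cleanup}
Assume $n=p$. If $(S,g)$ has a clean lifting, so does its blow-up at any orbit.
\end{lemma}

\begin{proof}
For a free orbit, blow up the orbit of any section through one of its points. Now let $z$ be a fixed point.

Suppose that $z\notin\cZ$. Then $z\in\cD$, and by flatness $z$ lifts to a section of $\cD$ after enlarging $R$. Choose coordinates along this section such that $(A,B)$ takes the value $(1,0)$ on it. Near the exceptional divisor, $(*)$ equals $(h/u)\cdot(u,w)$, and in the other chart the fixed ideal is $(h/v)$. So the blow-up is clean.

Suppose that $z\in\cZ$, and blow up the section of $\cZ$ through $z$. The ideals $(A,B)$ and $(u,v)$ are equal, so the linear part of $(A,B)$ is a matrix $M\in\mathrm{GL}_2(R)$. The differential of $g$ along the section is $1+h_0M$, where $h_0\in R$ is the value of $h$. It has order $p$ by (F3). Hence $h_0\neq0$, and $M$ is diagonalizable over $K$ with eigenvalues
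$$(\zeta^a-1)/h_0,\qquad(\zeta^b-1)/h_0,\qquad 1\leq a,b\leq p-1.$$
Their ratio is congruent to $a/b$ modulo $\pi$. Put $A=uA_1$ and $B=uB_1$. Then $(*)$ is $h\cdot(uA_1,B_1-wA_1)$. On the exceptional divisor, $B_1-wA_1$ vanishes exactly at the eigendirections of $M$, and $A_1$ is a unit there. If $a\neq b$, these directions are distinct modulo $\pi$, and the ideal $(uA_1,B_1-wA_1)$, with its analogue in the other chart, defines two disjoint sections. If $a=b$, the matrix $M$ is scalar and $(*)$ is the principal ideal $(hu)$. In both cases the blow-up is clean.
\end{proof}

\begin{Prop}\label{orderp}
Every pair with $n=p$ lifts.
\end{Prop}

\begin{proof}
By Lemmas \ref{down} and \ref{cleanup}, it suffices to find one model with a clean lifting.

In the conic bundle case, we are in case i of Proposition \ref{conic}. If $g$ is a translation on one factor of $\PP^1\times\PP^1$, its lifting has a Cartier divisor as fixed scheme. Otherwise $p=2$ and $g$ is $x\mapsto F(t)/x$. Homogenize $F$ to a squarefree binary form of even degree, and lift it to $\tilde F$. The conic bundle $uv=\tilde Fw^2$ is smooth over $R$, and the exchange of $u$ and $v$ lifts $g$, where $x=u/w$. There are no fixed points on $w=0$, so the fixed scheme is the divisor $u=v$.

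In the del Pezzo case, $\Lambda^G=0$, so $p-1$ divides the rank of $\Lambda$. The possibilities are as follows.
\begin{enumerate}[-]
\item In degree $3$, we have $p=3$, and we saw that $g$ is a transvection.
\item In degree $2$, we have $p=2$ and $g$ is the Geiser involution.
\item In degree $1$, we have $p=2$, $3$ or $5$. For $p=2$, $g$ is the Bertini involution, a transvection moving $y$. For $p=5$, it is a transvection moving $t_1$. For $p=3$, it is a transvection moving $x$. Indeed it lifts and $L(g)=-1$; if it moved the pencil, its fixed locus in characteristic zero would lie in two anticanonical curves, contradicting (F3).
\end{enumerate}

We use the lifting of Lemma \ref{trans}, where $x_0$ is the variable that moves. Put $\delta=gx_0-x_0$. At a point where some invariant homogeneous fraction of weight one is a unit, the fixed ideal is principal, defined by $\delta$. This covers all points in degree $2$. It also does in degree $3$: there $F=cN+F_3(x_1,x_2,x_3)$ with $c\neq0$ by smoothness, so $(1:0:0:0)\notin S$.

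In degree $1$ with $p=2$ or $3$, only the section $t_0=t_1=0$ remains. The functions $u_i=t_ix/y$ are coordinates along it, and $g$ multiplies both by $(1+h)^{\pm1}$, with $h=\delta/x_0$. The fixed ideal is $h\cdot(u_0,u_1)$.

For $p=5$, the curve $t_0=0$ has an equation involving only $y^2$ and $x^3$, and $y/x$ is invariant of weight one. So only the section $t_0=x=y=0$ remains. The functions $x/t_1^2$ and $y/t_1^3$ are coordinates along it. They are multiplied by $(1+h)^{-2}$ and $(1+h)^{-3}$, where $h=\delta/t_1$ vanishes at the closed point. As $2$ and $3$ are units, the fixed ideal is again $h$ times the ideal of the section. All these liftings are clean.
\end{proof}

\subsection{Forcing the fixed curves to lift}

We return to an arbitrary $n$. The obstruction will come from the fact that suitable blow-ups turn the inequality $\cD_k\leq D$ into an equality.

First an observation. Blow up a section of $\cD$ passing through $z\in S$, and let $E_z$ be the exceptional curve of the special fiber. The curve $\cD_K$ is smooth, and the exceptional curve of the generic fiber is not pointwise fixed. So the new fixed divisor $\cD'$ is the total transform of $\cD$ minus the exceptional divisor, and
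$$\mult_{E_z}\cD'_k=\mult_z\cD_k-1.\eqno(**)$$

\begin{lemma}\label{force}
For every pair $(S,g)$ there is an equivariant birational morphism $S'\to S$ such that every lifting of $S$ induced by a lifting of $S'$ satisfies $\cD_k=D$.
\end{lemma}

\begin{proof}
Let $E$ be a curve on $S$ and let $0\leq\nu\leq\mult_ED$. We show by induction on $\nu$, for all pairs at once, that some $S'\to S$ forces $\mult_E\cD_k\geq\nu$. The lemma follows by dominating finitely many such surfaces. There is nothing to prove for $\nu=0$.

The number of isolated fixed points on the generic fiber of a lifting has a bound $N_0$ which does not depend on the lifting. To see this, choose an invariant very ample line bundle $\mathcal L$ on $S$ without higher cohomology. It lifts to an invariant very ample bundle. The fixed locus is then the intersection of $\cS_{\overline K}$ with at most $n$ linear spaces, so it has at most $n\,(\mathcal L^2)$ irreducible components by B\'ezout's theorem.

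Let $\nu\geq1$. Blow up $N_0+1$ points of $E$ at which the support of $D$ is smooth. By $(*)$, each exceptional curve has multiplicity at least $\nu-1$ in the new fixed divisor. Apply the induction hypothesis to all these curves, and let $S'$ dominate the resulting surfaces. In a lifting of $S'$, the $N_0+1$ centers lift to fixed sections of $\cS$. One of them, through a point $z$ say, is not an isolated fixed point of the generic fiber, so it lies in $\cD$. Then $(**)$ gives
$$\mult_E\cD_k=\mult_z\cD_k=1+\mult_{E_z}\cD'_k\geq\nu.\qedhere$$
\end{proof}

Next we choose the point at which the obstruction will appear. Let $n_0$ be the prime-to-$p$ part of $n$.

\begin{lemma}\label{start}
On some model there is a fixed point $z_0$, with coordinates $u,v$, such that
$$gu=u+hA,\qquad gv=v(1+hB),$$
where $A$ is a unit and
\begin{enumerate}[i.]
\item if $n_0>1$, then $h=u$ and $\eta=1+A(z_0)$ has order $n_0$ in $k^*$;
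\item if $n_0=1$, then $h$ is a positive power of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up a fixed point, then a fixed point of the exceptional curve. We obtain two stable curves $x=0$ and $y=0$ crossing transversally. By (F3), the values of the units $gx/x$ and $gy/y$ at the crossing generate the group of $n_0$-th roots of unity. For coprime positive integers $a,b$, successive blow-ups of crossings produce the curve $E_{a,b}$ of the monomial valuation with weights $a$ on $x$ and $b$ on $y$. These blow-ups are equivariant.

Let $n_0>1$. We can choose $a,b$ such that the two values are $\epsilon^a$ and $\epsilon^b$, with $\epsilon$ of order $n_0$. The coordinate $x^b/y^a$ of $E_{a,b}$ is then fixed, so this curve is pointwise fixed. Let $z_0$ be one of its crossings, let $u=0$ define $E_{a,b}$, and let $v=0$ define the other stable curve through $z_0$. Then $gu-u\in(u)$ and $gv-v\in(uv)$, and $\eta$ has order $n_0$ by (F3).

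Let $n_0=1$. For every Laurent monomial $\chi$ in $x,y$, we have $g\chi/\chi-1\in(x,y)$. So $E_{2,3}$ has multiplicity $\mu\geq2$ in the fixed divisor. At a general point of this curve the fixed ideal is principal, and we can choose coordinates in which $(A,B)$ takes the value $(1,0)$. Blow up this point. By $(*)$, the exceptional curve $u=0$ has multiplicity $\mu-1$ in the fixed divisor, while $gu-u$ vanishes to order $\mu$ along it. Take for $z_0$ a general point of this curve, and rename its equation $v$. This gives the required form with $h=v^{\mu-1}$.
\end{proof}

\subsection{End of the proof of Theorem 1.b}

If $p\nmid n$ or $n=p$, all models lift, by Serre's result and Proposition \ref{orderp}. Conversely, assume that $p\mid n$, that $n\neq p$, and that all models lift. We shall reach a contradiction.

Let $S_0$ and $z_0$ be given by Lemma \ref{start}. Put $r=n_0$ if $n_0>1$. Put $r=p$ and $\eta=1$ if $n_0=1$. In both cases $2\leq r<n$, and $r$ is the least positive integer such that
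$$1+\eta+\dots+\eta^{r-1}=0\quad\text{in }k.$$
For $1\leq j\leq r$, let $S_j$ be the blow-up of $S_{j-1}$ at $z_{j-1}$, with exceptional curve $E_j$. Let $z_j$ be the point where $E_j$ meets the strict transform of $v=0$. The functions $u$ and $w_j=v/u^j$ are coordinates at $z_j$.

\medskip
i. \emph{The fixed locus in characteristic $p$.} Put $h'=h/u$ and $e=gu/u=1+h'A$. Then
$$gu-u=h'uA,\qquad gw_j-w_j=h'w_j\,\frac{uB-A(1+e+\dots+e^{j-1})}{e^j}.$$
The function $e$ takes the value $\eta$ at each $z_j$, and also along $E_r$, since $r\geq2$. Writing $D_j$ for the fixed divisor of $S_j$, we obtain the following.
\begin{enumerate}[-]
\item The fixed ideal is $(h)$ at $z_0$, and $h'\cdot(u,w_j)$ at $z_j$ for $1\leq j<r$.
\item We have $\mult_{E_{j+1}}D_{j+1}\geq\mult_{z_j}D_j$ for $1\leq j<r$.
\item This inequality is strict for $j=r-1$.
\end{enumerate}

\medskip
ii. \emph{The centers in a lifting.} Apply Lemma \ref{force} to $S_r$, and lift the resulting model. We get liftings $\cS_r\to\dots\to\cS_0$, each of which is the blow-up of the next along a fixed section. Denote by $\cE_j$ the exceptional divisors, and by $\cD_j$ and $\cZ_j$ the two parts of the fixed scheme of $\cS_j$. The equality $(\cD_r)_k=D_r$ implies $(\cD_j)_k=D_j$ for every $j$, since it can be checked at the generic points of curves.

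It follows that $\cZ_0$ is empty near $z_0$. So the first center lies in $\cD_0$. For $1\leq j<r$, the scheme $\cZ_j$ is defined near $z_j$ by two functions whose reductions generate the maximal ideal. It is therefore a section $s_j$ there, and $s_j$ is the only isolated fixed point of the generic fiber which specializes to $z_j$.

The center through $z_j$ must be $s_j$. Any other fixed section through $z_j$ lies in $\cD_j$, and $(**)$ would then give $\mult_{E_{j+1}}D_{j+1}=\mult_{z_j}D_j-1$, contrary to step i.

\medskip
iii. \emph{The eigenvalues in characteristic zero.} At the first center, $g$ has eigenvalues $(\xi,1)$, where $\xi$ has order $n$ by (F3). We claim that for $1\leq j<r$ the section $s_j$ lies on $\cE_j$, and that the eigenvalues there are $(\xi,\xi^{-j})$, the second one being along $\cE_j$.

The only possible isolated fixed point specializing to $z_{j-1}$ is the center that was blown up. So $s_j$ lies on $\cE_j$. For $j=1$, the curve $(\cE_1)_K$ carries a single isolated fixed point, with eigenvalues $(\xi,\xi^{-1})$. For $j>1$, we have $\xi^j\neq1$, so by induction $(\cE_j)_K$ has exactly two fixed points. One of them lies on the strict transform of $\cE_{j-1}$, which does not pass through $z_j$. So $s_j$ is the other one, and its eigenvalues are $(\xi,\xi^{-j})$. This proves the claim.

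Finally, the eigenvalues at $s_{r-1}$ have ratio $\xi^r\neq1$. So $\cE_r$ is not pointwise fixed. As $s_{r-1}$ is not contained in $\cD_{r-1}$, the divisor $\cD_r$ is the total transform of $\cD_{r-1}$. Reducing modulo $\pi$, we find
$$\mult_{E_r}D_r=\mult_{z_{r-1}}D_{r-1},$$
which contradicts the strict inequality of step i. Theorem 1 is proved. \qed

\section{The case of other groups}

Theorem 1.a does not extend to all finite groups. The group $(\Z/p\Z)^5$ acts faithfully on $\PP^2_k$ by translations, whereas in characteristic zero an elementary abelian subgroup of the plane Cremona group has rank at most $4$ \cite{Bea}. One may ask, as for curves, which groups have the property that all their actions lift birationally. The first case to consider is the Klein four-group in characteristic $2$, which we have not treated. Lemma \ref{tree} holds for any finite group, but Lemma \ref{alt} and Section 5 use that $G$ is cyclic.

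\begin{thebibliography}{SGA5}

\bibitem[Bad]{Bad} L. B\u adescu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[Bea]{Bea} A. Beauville, \emph{$p$-elementary subgroups of the Cremona group}, J. Algebra 314 (2007).

\bibitem[Bl]{Bl} J. Blanc, \emph{Elements and cyclic subgroups of finite order of the Cremona group}, Comment. Math. Helv. 86 (2011).

\bibitem[Car]{Car} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972).

\bibitem[Deu]{Deu} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. 14 (1941).

\bibitem[Do]{Do} I. Dolgachev, \emph{On elements of order $p^s$ in the plane Cremona group over a field of characteristic $p$}, Proc. Steklov Inst. Math. 264 (2009).

\bibitem[DD]{DD} I. Dolgachev, A. Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. 83 (2019).

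\bibitem[DI]{DI} I. Dolgachev, V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in Algebra, arithmetic, and geometry, vol. I, Progr. Math. 269, Birkh\"auser, 2009.

\bibitem[DM1]{DM1} I. Dolgachev, G. Martin, \emph{Automorphisms of del Pezzo surfaces in odd characteristic}, J. London Math. Soc. 109 (2024).

\bibitem[DM2]{DM2} I. Dolgachev, G. Martin, \emph{Automorphisms of del Pezzo surfaces in characteristic 2}, Algebra Number Theory 19 (2025).

\bibitem[EO]{EO} H. Esnault, K. Oguiso, \emph{Non-liftability of automorphism groups of a K3 surface in positive characteristic}, Math. Ann. 363 (2015).

\bibitem[GM]{GM} B. Green, M. Matignon, \emph{Liftings of Galois covers of smooth curves}, Compositio Math. 113 (1998).

\bibitem[Har]{Har} B. Harbourne, \emph{Blowings-up of $\PP^2$ and their blowings-down}, Duke Math. J. 52 (1985).

\bibitem[Isk]{Isk} V. Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).

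\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LU]{LU} A. Lonjou, C. Urech, \emph{Actions of Cremona groups on CAT(0) cube complexes}, Duke Math. J. 170 (2021).

\bibitem[Loo]{Loo} E. Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. 114 (1981).

\bibitem[Man]{Man} Yu. Manin, \emph{Rational surfaces over perfect fields II}, Mat. Sb. 72 (1967).

\bibitem[McM]{McM} C. McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES 105 (2007).

\bibitem[Ob]{Ob} A. Obus, \emph{Lifting of curves with automorphisms}, arXiv:1703.01191.

\bibitem[OW]{OW} A. Obus, S. Wewers, \emph{Cyclic extensions and the local lifting problem}, Ann. of Math. 180 (2014).

\bibitem[Pop]{Pop} F. Pop, \emph{The Oort conjecture on lifting covers of curves}, Ann. of Math. 180 (2014).

\bibitem[Sai]{Sai} S. Saito, \emph{General fixed point formula for an algebraic surface and the theory of Swan representations for two-dimensional local rings}, Amer. J. Math. 109 (1987).

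\bibitem[SOS]{SOS} T. Sekiguchi, F. Oort, N. Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Le groupe de Cremona et ses sous-groupes finis}, S\'eminaire Bourbaki, expos\'e 1000, Ast\'erisque 332 (2010).

\bibitem[SGA5]{SGA5} A. Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, Springer, 1977.

\end{thebibliography}

\end{document}
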